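# The versal base space of every Stanley–Reisner surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altmann and Christophersen described the versal base space of the Stanley–Reisner scheme of a triangulated surface when all vertices have valency at most 6. Their equations involve power series that are left undetermined. In characteristic zero we remove both restrictions. For every triangulation of every closed surface we give explicit equations for the versal base, in terms of elliptic functions on the Tate curve. If all valencies are at most 6, or all are at least 6, we show that the base is cut out by explicit quadratic binomials and monomials.

## 1. Introduction

Let $k$ be algebraically closed of characteristic 0. Let $K$ be a triangulation of a closed surface, orientable or not, and let $S$ be its projective Stanley–Reisner scheme. Write $\nu(i)$ for the valency of a vertex $i$. Let $R_K$ be the hull of the functor $\mathrm{Def}^a_S$ of deformations of the pair $(S,\mathcal O_S(1))$.

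### Known results

Altmann and Christophersen [AC] show that $R_K$ is a quotient of a power series ring $P$. This ring has a variable $t_e$ for each edge, two more variables for each vertex of valency 4, and four more for each vertex of valency 3. At a vertex of valency $n$, write $t_j$ ($j\in\mathbb Z/n$) for the variables of the incident edges in cyclic order.

* If **all valencies are at most 6**, the ideal of $R_K$ is generated by elements $g_jg_{j+1}-g_{j+3}g_{j+4}$, three for each vertex of valency 6. Here $g_j=t_j+(\text{higher terms})$ are **undetermined** series, which may differ at the two ends of an edge [AC, Theorem 6.4].
* If all valencies equal 6, one may take $g_j=t_j$ [AC, Theorem 6.10]. For tori, Christophersen [C] analysed the resulting binomial schemes.

To my knowledge these remain the strongest results on the equations of $R_K$. The related formulas of Stevens [S] for versal deformations of cusps also stop at multiplicity 6. Recent work [IMP] computes higher cotangent cohomology of Stanley–Reisner rings, but not the equations of the base.

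### New results

Throughout, $(A,\mathfrak m)$ is a local Artin $k$-algebra with residue field $k$. An object over a complete local ring means a compatible system over its Artin quotients. We write $[w^r]$ for the coefficient of $w^r$, and $\mathrm{CT}$ for the constant term.

Fix $n\ge3$ and variables $q_j$, $j\in\mathbb Z/n$. Put $Q=\prod q_j$. For $a\ne b$ put $Q_{ab}=q_{a+1}q_{a+2}\cdots q_b$, so that $Q_{ab}Q_{ba}=Q$. Define

$$\phi_{ab}=\sum_{r\ge1}\frac{Q_{ab}^r-Q_{ba}^r}{1-Q^r},\qquad E=1+\frac2{n-2}\sum_j\phi_{j-1,j},$$

$$\zeta_{abc}=\tfrac12+\phi_{ab}+\phi_{bc}+\phi_{ca}\qquad(a,b,c\text{ distinct, in cyclic order}),$$

$$\wp_{ab}=\frac1{12}+\sum_{r\ge1}r\,\frac{Q_{ab}^r+Q_{ba}^r-2Q^r}{1-Q^r},\qquad \wp'_{ab}=\sum_{r\ge1}r^2\,\frac{Q_{ab}^r-Q_{ba}^r}{1-Q^r}.$$

Let $\mathcal G_1=\{\zeta_{abc}\}$, $\mathcal G_2=\{\wp_{ab}\}$ and $\mathcal G_3=\{\wp'_{ab}\}$.

Given $T=(T_1,\dots,T_n)\in\mathfrak m[w^{\pm1}]^n$, substitute $q_j=T_j/w$ and put

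$$\kappa=\frac1{\mathrm{CT}(1/E)},\qquad z=w\exp\Big(\kappa\sum_{r\ne0}\frac{w^r}{r}\,[w^r]\frac1E\Big).\tag{1}$$

Call $T$ **regular** if

$$\mathrm{CT}\big(z^mG/E^{d+1}\big)=0\qquad\text{for all }d\in\{1,2,3\},\ G\in\mathcal G_d,\ m>d.\tag{2}$$

For $n\ge5$, let $L_n$ be the linear span of $\mathcal G_1$. Let $L_n^0\subset L_n$ be the subspace of series without constant or linear term. It has dimension $n(n-5)/2$. Put

$$G_j=\zeta_{j-1,j,j+1}-\zeta_{j,j+1,j+3}=q_j+O(q^2).$$

**Theorem 1.** *Let $K$ be any triangulation of a closed surface.*

*(a) Let $F_K(A)$ be the set of families $T_{ij}\in\mathfrak m[w^{\pm1}]$, indexed by the oriented edges of $K$, such that*

$$T_{ij}(w)=T_{ji}(1/w)\tag{3}$$

*and such that at each vertex $i$ the cyclically ordered tuple $(T_{ij})_j$ is regular. Then $R_K$ pro-represents $F_K$.*

*(b) Take as the variables of $P$ the following coefficients:*

* *$t_e=\mathrm{CT}\,T_{ij}$ for each edge $e=\{i,j\}$;*
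* *if $\nu(i)=4$, the coefficients $[w^{-1}]T_{ij}$ for two consecutive neighbours $j$;*
* *if $\nu(i)=3$, the three coefficients $[w^{-1}]T_{ij}$ and one coefficient $[w^{-2}]T_{ij}$.*

*Impose (3), regularity at the vertices of valency 3 and 4, and at all other vertices the equations*

$$\mathrm{CT}(z^mG_j/E^2)=0\qquad(j\in\mathbb Z/n,\ m\ge2).\tag{4}$$

*This system has a unique solution over $P$, which is found degree by degree. Evaluating at this solution,*

$$R_K\cong P\big/\big(\,\mathrm{CT}(z^2G/E^2)\ :\ i\text{ a vertex with }\nu(i)\ge6,\ G\in L^0_{\nu(i)}\,\big).$$

*(c) For every $n\ge3$, the regular $n$-tuples parametrise a miniversal deformation of the affine cone $Z_n$ over the $n$-gon. That is, their functor maps smoothly to $\mathrm{Def}(Z_n)$, bijectively on tangent spaces.*

For example, at a vertex of valency 5, equation (4) gives
$$[w^{-1}]T_j=t_{j-2}t_{j+2}+t_j(t_{j-1}-t_j+t_{j+1})+\cdots.$$
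By (3), this term enters the equations at the neighbouring vertex, and so corrections propagate across $K$. The next theorem shows that, in the whole range treated in [AC], they can all be removed by a change of coordinates.

**Theorem 2.** *Let $\mathfrak q\subset P$ be generated by the binomials $t_jt_{j+1}-t_{j+3}t_{j+4}$ at the vertices of valency 6 and the monomials $t_jt_{j+1}$ at the vertices of valency at least 7. Then $R_K\cong P/\mathfrak q$ in each of the following cases:*

*(a) all valencies are at most 6;*

*(b) all valencies are at least 6.*

Thus one may always take $g_j=t_j$ in [AC, Theorem 6.4]. We do not claim that quadrics suffice when valencies below and above 6 both occur. That case is covered by Theorem 1.

**Corollary 3.** *If all valencies are at least 7, the versal base is a reduced union of coordinate subspaces, one for each maximal matching of the dual graph of $K$. If all valencies are at most 6, then $(S,\mathcal O_S(1))$ is smoothable.*

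For tori the last assertion is in [C]. For spheres, smoothings of unions of planes also arise in the mirror constructions of Gross, Hacking, Keel and Siebert; see [GHKS].

We regard $Z_n$ as a pencil of genus one curves, hence as an arc in a moduli space described by Lekili and Polishchuk [LP]. We then glue the local models by volume-preserving maps. The use of edge equations $xy=f(w)$ and of volume-preserving gluings is borrowed from Kontsevich–Soibelman [KS] and Gross–Siebert [GS].

## 2. Framed deformations

A *small extension* is a surjection $A'\to A$ whose kernel $I$ is killed by the maximal ideal.

### 2.1. First-order deformations

The scheme $Z_n\subset\mathbb A^n$ is the union of the coordinate planes with coordinates $(y_j,y_{j+1})$. The open set $U_i=\{X_i\ne0\}\subset S$ is isomorphic to $Z_{\nu(i)}$. Inside $Z_n$ put

$$V_j=\{y_j\neq0\}=\operatorname{Spec}k[y_j^{\pm1},y_{j-1},y_{j+1}]/(y_{j-1}y_{j+1}),\qquad \mathbb T_j=V_j\cap V_{j+1}.$$

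Identify $T^1(V_j)$ with $k[w^{\pm1}]$ by letting $T$ correspond to the deformation $y_{j-1}y_{j+1}=\epsilon\,y_jT(y_j)$. We use two results of [AC, §§3 and 6].

**(A1)** The restriction map $T^1(Z_n)\to k[w^{\pm1}]^n$ is injective. Its image $\Lambda_n$ is $k[w]^n$ for $n\ge5$, and
$$\Lambda_4=k[w]^4+w^{-1}\langle(1,0,1,0),(0,1,0,1)\rangle,\qquad \Lambda_3=w^{-1}k[w]^3+w^{-2}\langle(1,1,1)\rangle.$$

**(A2)** $\mathrm{Def}^a_S$ has a hull, and its tangent space is $H^0(S,\mathcal T^1_S)$. This is the space of families $(T_{ij})$ satisfying (3) with $(T_{ij})_j\in\Lambda_{\nu(i)}$ for all $i$.

### 2.2. Charts on a torus

Let $\mathcal O$ be a deformation of $k[y_1^{\pm1},y_2^{\pm1}]$ over $A$. A *chart* is a pair $g=(g_1,g_2)$ lifting $(y_1,y_2)$, so that $\mathcal O=A[g_1^{\pm1},g_2^{\pm1}]$. We also allow the completed ring $A[g_1^{\pm1}]((g_2))$, with continuous derivations and forms. Put
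$$\Omega_g=d\log g_1\wedge d\log g_2,\qquad \operatorname{Res}(h\,\Omega_g)=\text{the constant term of }h\text{ in the chart }g.$$

The functional $\operatorname{Res}$ kills exact forms. It does not depend on $g$, since two charts differ by the exponential of a derivation and the Lie derivative of a 2-form is exact.

Call two charts *equivalent*, $g\sim g'$, if
$$\Omega_g=\Omega_{g'}\quad\text{and}\quad\operatorname{Res}\big(\log(g_r'/g_r)\,\Omega_g\big)=0\quad(r=1,2).$$
This is an equivalence relation, and it is compatible with monomial changes of coordinates in $GL_2(\mathbb Z)$.

Given $\Omega=\Omega_g$, define a bracket by $dh\wedge dH=\{h,H\}\Omega$. For $H\in\mathfrak m\mathcal O$, call the automorphism $\exp\{\cdot,H\}$ *Hamiltonian*.

**Lemma 4.** *(a) A Hamiltonian automorphism takes each chart with form $\Omega$ to an equivalent chart.*

*(b) Consider the uncompleted ring over a small extension. An automorphism that is the identity modulo $I$ and takes $g$ to an equivalent chart is Hamiltonian. One can take $H\in I\otimes k[y_1^{\pm1},y_2^{\pm1}]$ with $\mathrm{CT}\,H=0$.*

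*Proof.* (a) The automorphisms $\theta_t=\exp(t\{\cdot,H\})$ preserve $\Omega$, and
$$\tfrac{d}{dt}\operatorname{Res}\big(\log(\theta_tg_r/g_r)\,\Omega\big)=\operatorname{Res}\theta_t(d\log g_r\wedge dH)=0.$$

(b) Write the automorphism as $g_r\mapsto g_r(1+a_r)$. Equivalence says that $a_1\,d\log g_2-a_2\,d\log g_1$ is closed and that $\mathrm{CT}\,a_r=0$. So this form is exact, and we take $H$ to be its primitive. ∎

### 2.3. Framings

For $T\in\mathfrak m[w^{\pm1}]$ put $f=wT$ and $B_T=A[w^{\pm1},x,y]/(xy-f)$. The Poincaré residue generates the dualizing module of $B_T$. It equals $d\log w\wedge d\log x$ on the torus $x\neq0$ and $d\log y\wedge d\log w$ on the torus $y\ne0$. The corresponding bracket is regular on $B_T$:
$$\{w,x\}=wx,\qquad\{w,y\}=-wy,\qquad\{x,y\}=-wf'(w).$$
So each $H\in\mathfrak mB_T$ defines a Hamiltonian automorphism of $B_T$.

**Definition.** A *framing* of a deformation of $Z_n$, with *edge functions* $T_j\in\mathfrak m[w^{\pm1}]$, is a choice of functions $(y_j^-,w_j,y_j^+)$ on each $V_j$ lifting $(y_{j-1},y_j,y_{j+1})$, such that
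$$y_j^-y_j^+=w_jT_j(w_j),\qquad (w_j,y_j^+)\sim(y_{j+1}^-,w_{j+1})\ \text{ on }\mathbb T_j.$$

By flatness, a framing identifies the ring of the deformation of $V_j$ with $B_{T_j}$.

**Proposition 5 (gluing).** *Let $R$ be a complete local noetherian $k$-algebra with residue field $k$. Suppose given framed deformations of all the $U_i$ over $R$ whose edge functions satisfy (3). Then there is a deformation of $(S,\mathcal O_S(1))$ over $R$ that restricts to the given deformations of the $U_i$.*

*Proof.* Let $\{i,j\}$ be an edge with opposite vertices $a,b$. The framing at $i$ provides lifts $w,x,y$ of $X_j/X_i$, $X_a/X_i$, $X_b/X_i$ with $xy=wT_{ij}(w)$. The framing at $j$ similarly provides $w',x',y'$. By (3), the substitution
$$(w',x',y')=(1/w,\,x/w,\,y/w)$$
is an isomorphism between the two deformations of $U_i\cap U_j$.

Call its composites with finitely many Hamiltonian automorphisms of $B_{T_{ij}}$ *admissible*. Admissible isomorphisms lift to admissible isomorphisms along small extensions, because their Hamiltonians lift.

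The nonempty triple intersections of the $U_i$ are the tori $\mathbb T_\sigma$ of the triangles $\sigma$. The framing at each vertex of $\sigma$ determines one equivalence class of charts on $\mathbb T_\sigma$. By Lemma 4(a), admissible isomorphisms respect these classes.

Suppose we have admissible isomorphisms satisfying the cocycle condition modulo $\mathfrak m^N$. Lift them modulo $\mathfrak m^{N+1}$, and put $I=\mathfrak m^N/\mathfrak m^{N+1}$. By Lemma 4(b), the composite around $\sigma=\{i,j,a\}$ is Hamiltonian. Its Hamiltonian is an $I$-linear combination of nonconstant Laurent monomials of degree 0 in $X_i,X_j,X_a$.

Each such monomial has a positive exponent, say that of $X_a$. It therefore extends to a function on $U_i\cap U_j$ that vanishes on the other component. Modifying the isomorphism on $U_i\cap U_j$ by the corresponding Hamiltonian automorphism removes this term and affects no other triangle. Thus we achieve the cocycle condition modulo $\mathfrak m^{N+1}$. By induction we obtain a deformation of $S$, with a distinguished class of charts $g$ on each $\mathbb T_\sigma$.

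It remains to lift the line bundle. Call a unit $h$ on the deformed $\mathbb T_\sigma$ *normalised* if it is congruent modulo $\mathfrak m$ to a monomial $g^m$ and $\operatorname{Res}(\log(h/g^m)\Omega_g)=0$. Normalised units form a group, which depends only on the class of $g$.

We seek transition functions $h_{ij}=h_{ji}^{-1}=w\exp\ell$, where $\ell$ is an $\mathfrak m$-linear combination of monomials $w^px^r$ and $w^py^r$ with $r\ge1$. Such units are normalised on both tori, and they lift along small extensions. If the cocycle condition holds modulo $\mathfrak m^N$, then its defect on $\mathbb T_\sigma$ is a normalised unit $1+h$ with $h\in I\otimes\mathcal O(\mathbb T_\sigma)$. Hence $\mathrm{CT}\,h=0$, and we remove $h$ one monomial at a time as above. ∎

## 3. Regular tuples and deformations of $Z_n$

### 3.1. Pointed curves of genus one

For $n\ge3$, let $M_n$ be the moduli stack of tuples $(C,p_1,\dots,p_n,\omega)$ of the following kind:

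* $C$ is a reduced connected projective curve of arithmetic genus one;
* the $p_a$ are distinct smooth points with $h^0(\mathcal O(p_a))=1$, and $\sum p_a$ is ample;
* $\omega$ generates $H^0(\omega_C)$.

Let $\lambda\in\mathbb G_m$ act by $\omega\mapsto\omega/\lambda$. A function $G$ has *weight* $d$ if $G(\lambda\cdot x)=\lambda^dG(x)$.

Let $s_a$ be the formal parameter at $p_a$ with $ds_a=\omega$. Let $h_{ab}\in H^0(\mathcal O(p_a+p_b))$ be the function with $h_{ab}=1/s_a+O(s_a)$. The coefficient of $s_c^{d-1}$ in the expansion of $h_{ab}$ at any marked point $p_c$ is a function of weight $d$ on $M_n$.

We use the following result of Lekili and Polishchuk [LP, Theorem 1.4.2, Proposition 1.1.5, Corollary 1.1.6].

**(LP)** $M_n$ is an affine scheme. After adding suitable constants to the $h_{1a}$, one has relations
$$h_{1a}h_{1b}-h_{12}h_{13}\in\langle1,h_{1a},h_{1b}\rangle\ \ (a\ne b),\qquad h_{12}h_{13}^2-h_{12}^2h_{13}\in\langle1,h_{12},h_{13},h_{12}h_{13}\rangle.$$
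The constants are chosen so that $h_{13}(p_2)=0$ and $h_{1a}(p_3)=0$ for $a\neq3$. The coefficients of these relations have weight at most 3 and generate $\mathcal O(M_n)$. For $n\le5$, $M_n$ is an affine space. For $n\ge5$, the ring $\mathcal O(M_n)$ has $\binom{n-1}2$ minimal generators, all of weight 1, and quadratic relations.

For nilpotent $q_1,\dots,q_n$, glue the affine curves $u_jv_j=q_j$ cyclically by $u_jv_{j+1}=1$. Mark the points $p_j=\{u_j=1\}$ and take $\omega=du_j/u_j$. This *Tate curve* is a point $\tau(q)$ of $M_n$.

The pointed $n$-gon $\tau(0)$ is a stable curve with three special points on each component. So the smoothing parameters of its nodes are coordinates on its universal deformation. Hence $(\lambda,q)\mapsto\lambda\cdot\tau(q)$ gives an isomorphism

$$\widehat{\mathcal O}_{M_n,\tau(0)}\cong k[[\lambda-1,q_1,\dots,q_n]].\tag{5}$$

**Lemma 6.** *Each element of $\mathcal G_d$ is the pullback under $\tau$ of a function of weight $d$. Conversely, the pullback of a function of weight $d$ is a weighted homogeneous polynomial of weight $d$ in the elements of $\mathcal G_1,\mathcal G_2,\mathcal G_3$. For $n\ge5$, pullback identifies the functions of weight 1 with $L_n$.*

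*Proof.* Put
$$\mathsf Z(u)=-\frac12-\sum_{m\ge0}\frac{Q^mu}{1-Q^mu}+\sum_{m\ge1}\frac{Q^m/u}{1-Q^m/u}.$$
Then $\mathsf Z(1/u)=-\mathsf Z(u)$, $\mathsf Z(Qu)=\mathsf Z(u)-1$, and $\mathsf Z(Q_{ab})=-\frac12-\phi_{ab}$. For $1\le a<b\le n$ we have $u_b=Q_{ab}u_a$. Comparing poles on the Tate curve gives
$$h_{ab}=-h_{ba}=\mathsf Z(u_a)-\mathsf Z(u_b)+\mathsf Z(Q_{ab}).$$

Setting $u_a=e^s$ gives $h_{ab}=s^{-1}+\wp_{ab}s+\frac12\wp'_{ab}s^2+\cdots$ at $p_a$. At a third point $p_c$, the value is, up to sign, the series $\zeta$ of the triple $\{a,b,c\}$. The next two coefficients there are linear combinations of elements of $\mathcal G_2$ and of $\mathcal G_3$, respectively.

The generators in (LP) are found by comparing Laurent expansions at the marked points. They are therefore polynomials in the Laurent coefficients of weight at most 3. This proves the first two assertions.

The $\binom{n-1}2$ series $\zeta_{1bc}$ are linearly independent, since the monomial $Q_{bc}$ occurs in only one of them. This proves the last assertion. ∎

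Note that $E=\frac2{n-2}\sum_{b=2}^{n-1}\zeta_{1,b,b+1}$ also comes from a function of weight 1, which we again call $E$. For $n\geq 5$ we have $L_n=kE\oplus\bigoplus_j kG_j\oplus L_n^0$, which gives $\dim L_n^0=n(n-5)/2$.

### 3.2. Arcs

The function $z=\sum y_j$ makes $Z_n$ a flat family of reduced affine curves over $\mathbb A^1$. Compactify it to
$$\bar Z=\Big\{(Y,z)\in\mathbb P^n\times\mathbb A^1:\ Y\text{ lies in the closure of }Z_n,\ \ \sum_{j=1}^nY_j=zY_0\Big\}.$$
The boundary $Y_0=0$ consists of $n$ disjoint sections $p_j$. The open set $W_j=\{Y_jY_{j+1}\ne0\}=\mathbb T_j\cup p_j$ equals
$$\operatorname{Spec}k[z,s,(1-sz)^{-1}],\qquad s=1/y_j,$$
and is smooth over $k[z]$.

Put $u_j=-y_{j+1}/y_j=1-sz$ and $v_j=-y_{j-1}/y_j$. The forms $du_j/(zu_j)=-ds/(1-sz)$ define a generator $\omega$ of the relative dualizing sheaf. Indeed, $dz\wedge\omega=d\log y_j\wedge d\log y_{j+1}$ is the standard generator of $\omega_{Z_n}$. So $\bar Z$ defines a point $\gamma_0\in M_n(k[z])$, and $\gamma_0=z\cdot\tau(0)$ for $z\ne0$.

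Now let $T\in\mathfrak m[w^{\pm1}]^n$ and define $z$ by (1). Equivalently, $\kappa$ and $z\equiv w$ are determined by
$$dz/z=(\kappa/E)\,dw/w,\qquad\mathrm{CT}\log(z/w)=0.$$
We have $A[z^{\pm1}]=A[w^{\pm1}]$. Put
$$\lambda=w\frac{dz}{dw}=\frac{\kappa z}{E},\qquad\gamma_T=\lambda\cdot\tau(q)\in M_n(A[z^{\pm1}]).$$
For $G$ of weight $d$, invariance of residues gives

$$[z^{d-m}]\,G(\gamma_T)=\kappa^{d+1}\,\mathrm{CT}\big(z^mG/E^{d+1}\big).\tag{6}$$

By Lemma 6, **$T$ is regular if and only if $\gamma_T\in M_n(A[z])$.** In that case $\gamma_T$ lifts $\gamma_0$. It defines a deformation of $\bar Z$, and removing the sections gives a deformation $\mathcal Z(T)$ of $Z_n$.

**Proposition 7.** *Let $T$ be regular over $A$, and let $A'\to A$ be a small extension.*

*(a) The set of regular lifts of $T$ is either empty or a torsor under $I\otimes\Lambda_n$.*

*(b) It is nonempty if $\mathcal Z(T)$ lifts to $A'$, and also if $n\le5$.*

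*Proof.* (a) We must compute the linearisation of (2) at $T=0$. It says that for $G\in\mathcal G_d$ the linear part of $G/E^d$, evaluated at $q=T/w$, has a pole of order at most $d$ at $w=0$.

* For $n\ge5$, the linear parts with $d=1$ span all linear forms, because $G_j=q_j+O(q^2)$.
* For $n=4$ we have $E=1+\sum q_l+\cdots$. The linear parts with $d=1$ span $q_1-q_3$ and $q_2-q_4$. Those with $d=2$ are $-\frac16\sum q_l$ and $q_j-\frac16\sum q_l$, which span all linear forms.
* For $n=3$ we have $E=1+2\sum q_l+\cdots$. We get nothing for $d=1$, the forms $q_j-\frac13\sum q_l$ for $d=2$, and all linear forms for $d=3$.

In each case the solution space is $\Lambda_n$.

(b) We first lift $\gamma_T$ to a point $\gamma'\in M_n(A'[z])$. For $n\le5$ this is possible because $M_n$ is an affine space.

In general, let $\mathcal Z'$ lift $\mathcal Z(T)$, and lift the function $z$ to $\mathcal Z'$. Then $\mathcal Z'$ is flat over $A'[z]$. The deformations of the disjoint sets $W_j$ are smooth and affine over $A[z]$, so they lift together with their sections. These lifts can be glued to $\mathcal Z'$ along the $\mathbb T_j$, since lifts of a smooth affine scheme are unique up to isomorphism. Finally $\omega$ lifts, because its choices form a $\mathbb G_m$-torsor. This gives $\gamma'$.

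Apply (5) to $z^{-1}\cdot\gamma'$. We get $\gamma'=\lambda'\cdot\tau(q')$ over $A'[z^{\pm1}]$, for unique $\lambda',q'$ lifting $\lambda,q$.

The polynomial $E(\gamma')=\lambda'E(q')$ lifts $\kappa z$. After translating $z$ by an element of $I$ and acting on $\gamma'$ by a unit in $1+I[z]$, we may assume that $E(\gamma')=\kappa'z$ with $\kappa'\in A'$. After acting by a constant in $1+I$, we may also assume that $dz/\lambda'$ has residue 1.

Then $dz/\lambda'=dw/w$ for a unique $w\equiv z$ with $\mathrm{CT}\log(z/w)=0$. Write $T'_j=wq_j'$ as a Laurent polynomial in $w$. Then $T'$ lifts $T$ and $\gamma_{T'}=\gamma'$, so $T'$ is regular. ∎

## 4. The deformation $\mathcal Z(T)$ has edge functions $T$

**Proposition 8.** *Let $T$ be regular over a complete local noetherian $k$-algebra $R$ with residue field $k$. Then $\mathcal Z(T)$ has a framing over $R$ with edge functions $T_j$.*

*Proof.* We work over the rings $A=R/\mathfrak m^N$. The form $\Omega=dz\wedge\omega$ is regular and nowhere zero on the deformation of each $W_j$. Where $z\ne0$ it equals $d\log w\wedge d\log u_j$. On $\mathbb T_j\cap\{z\ne0\}$, the pair
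$$\rho^j=\Big(\frac{w}{1-u_j},\ \frac{w}{1-v_{j+1}}\Big)=\Big(\frac{w}{1-u_j},\ \frac{-u_jw}{1-u_j}\Big)$$
lifts $(y_j,y_{j+1})$ and has volume form $\Omega$.

**Step 1: a formal triple.** The function $z$ is invertible along the double curve of $V_j$. So the completion of $\mathcal Z(T)$ along this curve has ring
$$\hat B=A[w^{\pm1}][[u,v]]/(uv-q(w)),\qquad(u,v,q)=(u_j,v_j,q_j).$$
Put $\mathcal O_j^+=\hat B[1/u]=A[w^{\pm1}]((u))$ and $\mathcal O^-_j=\hat B[1/v]$. Define an automorphism $\alpha$ of $\hat B$ by
$$w\mapsto\frac w{1-u},\qquad u\mapsto u,\qquad v\mapsto v+\frac{q(w/(1-u))-q(w)}{u},$$
where the division takes place in $A[w^{\pm1}][[u]]$. Define $\beta$ by exchanging $u$ and $v$. Both preserve $\Omega$.

On $\mathcal O_j^-$ we have $u\in\mathfrak m\mathcal O_j^-$, and $\alpha$ is the Hamiltonian automorphism with $H=\sum_{r\ge1}u^r/r^2$. Likewise $\beta$ is Hamiltonian on $\mathcal O_j^+$.

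Let $(\hat y,\hat w,\hat x)$ be the image of $(-vw,w,-uw)$ under $\alpha\circ\beta$. It lifts $(y_{j-1},y_j,y_{j+1})$ and satisfies

$$\hat x\hat y=\hat wT_j(\hat w),\qquad(\hat y,\hat w)\sim\rho^{j-1}\text{ in }\mathcal O_j^-,\qquad(\hat w,\hat x)\sim\rho^j\text{ in }\mathcal O_j^+.\tag{7}$$

The first equivalence follows from $\beta(-vw,w)=\rho^{j-1}$ and Lemma 4(a). The second follows in the same way from $\alpha(w,-uw)=\rho^j$ and $\alpha\beta=(\alpha\beta\alpha^{-1})\alpha$.

**Step 2: making the triple algebraic.** Hamiltonian automorphisms of $\hat B$ preserve the properties (7). Suppose the triple consists of regular functions on $V_j$ modulo $\mathfrak m^N$. We will find a Hamiltonian in $\mathfrak m^N\hat B$ that makes it regular modulo $\mathfrak m^{N+1}$.

Work modulo $\mathfrak m^{N+1}$ and put $I=\mathfrak m^N/\mathfrak m^{N+1}$. In this step write $(y,w,x)$ for $(y_{j-1},y_j,y_{j+1})$ on the closed fibre.

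Choose a regular triple $(y',w',x')$ that differs from the formal one by elements of $I\otimes(x,y)^2$. Then $x'y'-w'T_j(w')$ is regular and lies in $I\otimes(x,y)^3$. We can make it zero by changing $x'$ and $y'$ by regular elements of $I\otimes(x,y)^2$.

The two triples now satisfy the same equation. So they differ by a derivation $\xi_++\xi_-$, where
$$\xi_+=a_1\,w\partial_w+a_2\,x\partial_x,\qquad a_1,a_2\in I\otimes x\,k[w^{\pm1}][[x]],$$
and $\xi_-$ has the same form with $y$ in place of $x$.

We have $\Omega=(1+w\partial_wa_1+x\partial_xa_2)\,\Omega_{(w',x')}$, and both forms are regular on $\mathbb T_j$. So $w\partial_wa_1+x\partial_xa_2$ is a Laurent polynomial. It equals $x\partial_xb$ for some $b\in I\otimes xk[w^{\pm1},x]$. Replacing $x'$ by $x'(1+b)$ preserves the equation and makes $\xi_+$ divergence free.

Then $\xi_+=\{\cdot,H_+\}$, where $H_+\in I\otimes xk[w^{\pm1}][[x]]$ is defined by $x\partial_xH_+=a_1$. Treat $\xi_-$ in the same way. The Hamiltonian $-H_+-H_-$ carries the formal triple to the regular one.

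By induction we obtain, compatibly over all $R/\mathfrak m^N$, regular triples $(y_j^-,w_j,y_j^+)$ satisfying (7).

**Step 3: comparing neighbouring triples.** Put $g=(w_j,y_j^+)$, $g'=(y^-_{j+1},w_{j+1})$ and $\rho=\rho^j$. By (7), $\Omega_g=\Omega=\Omega_{g'}$. It remains to compare residues.

Lift $s$ to an equation of the section $p_j$. The deformation of $W_j$ then has ring $A[z,s,(1-sz)^{-1}]$. Put $Y=1/s$ and $X=1-sz$. The deformation of $\mathbb T_j\cap\{z\neq0\}$ has ring $A[Y^{\pm1},X^{\pm1},(1-X)^{-1}]$. Its maps to $\mathcal O_j^+$ and $\mathcal O_{j+1}^-$ are the expansions at $X=0$ and $X=\infty$. Call the corresponding residues $\operatorname{Res}_0$ and $\operatorname{Res}_\infty$.

These two residues agree on forms regular on $\mathbb T_j$. They also agree on forms regular on $W_j\cap\{z\ne0\}$. Indeed, such a form is a combination of terms
$$s^az^bX^c\,ds\wedge dz=Y^{b-a}(1-X)^bX^{c+1}\,d\log Y\wedge d\log X,\qquad a\ge0.$$
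Only terms with $b=a$ contribute to either residue, and those terms are regular on $\mathbb T_j$.

Now use the chart $g^0=(Y,-XY)$. Both $s$ and $1-u_j$ are equations of $p_j$ on $W_j\cap\{z\ne0\}$. Hence
$$\frac{\rho_1}{g_1^0}=\frac{sw}{1-u_j}\qquad\text{and}\qquad\frac{\rho_2}{g_2^0}=\frac{sw}{1-u_j}\cdot\frac{u_j}{X}$$
are units there, congruent to 1 modulo $\mathfrak m$. So
$$\log(\rho_r/g_r)\,\Omega=\log(\rho_r/g_r^0)\,\Omega+\log(g_r^0/g_r)\,\Omega$$
is a sum of forms of the two kinds just considered. Using (7), we conclude that
$$\operatorname{Res}\big(\log(g_r'/g_r)\Omega\big)=\operatorname{Res}_\infty\big(\log(g_r'/\rho_r)\Omega\big)+\operatorname{Res}_0\big(\log(\rho_r/g_r)\Omega\big)=0.$$
Thus $g\sim g'$. ∎

## 5. Proof of Theorem 1

We use a standard criterion. Consider a morphism from a functor that preserves fibre products to a deformation functor. It is smooth if it is surjective on tangent spaces and an element lifts along a small extension whenever its image does. This holds because the tangent space of the target acts transitively on lifts.

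**(c)** The functor of regular tuples is defined by equations, so it preserves fibre products. By Propositions 7(a) and 8 and by (A1), the map $T\mapsto\mathcal Z(T)$ is bijective on tangent spaces. By Proposition 7(b) and the criterion, it is smooth.

**(a)** The functor $F_K$ preserves fibre products. Its tangent space is the finite-dimensional space described in (A2). By Schlessinger's theorem it is pro-represented by a complete local noetherian ring $R$.

Apply Propositions 8 and 5 to the universal element. We get a deformation of $(S,\mathcal O_S(1))$ over $R$ that restricts to $\mathcal Z((T_{ij})_j)$ on each $U_i$. This defines a morphism $F_K\to\mathrm{Def}^a_S$, which is bijective on tangent spaces by (A2).

Suppose the image of $T\in F_K(A)$ lifts along a small extension. Then its restriction to each $U_i$ lifts. By Proposition 7(b), each tuple $(T_{ij})_j$ has a regular lift $(T'_{ij})_j$. On each edge,
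$$T'_{ij}(w)-T'_{ji}(1/w)\in I[w^{\pm1}].$$
Since $\Lambda_n\supset k[w]^n$, we can remove the nonnegative powers of $w$ by changing $T'_{ij}$, and the negative powers by changing $T'_{ji}$. These changes preserve regularity and affect no other edge. So $T$ lifts in $F_K$. The morphism is therefore smooth, and $R\cong R_K$.

**(b)** Let $\tilde F\supset F_K$ be the functor defined by the smaller system in the statement. The linear part of (4) is $[w^{1-m}]T_j$. So at a vertex of valency at least 5, any solution of (4) lifts along a small extension: take any lift and correct its negative coefficients. By (6), only finitely many corrections are needed. The lifts form a torsor under $I\otimes\Lambda_n$. At vertices of valency 3 and 4 the same holds by Proposition 7.

The matching argument in (a) now shows that $\tilde F$ is smooth, with the same tangent space as $F_K$. By (A1), the listed coefficients are coordinates on that space. Hence they identify $\tilde F$ with the functor represented by $P$. This gives existence and uniqueness of the solution, degree by degree.

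It remains to prove the following for $n\ge5$: a tuple that satisfies (4), and satisfies $\mathrm{CT}(z^2G/E^2)=0$ for all $G\in L_n^0$, is regular. By induction on the length of the base ring, we may assume it is regular modulo the kernel $I$ of a small extension.

By (LP) and Lemma 6, $M_n$ is a cone in the vector space $L_n^*$, cut out by quadrics. Write $\gamma_T=\gamma^++\pi$, where $\gamma^+$ is a polynomial in $z$ and
$$\pi=\sum_{r\ge1}\pi_rz^{-r},\qquad\pi_r\in I\otimes L_n^*.$$
Our equations, together with (6) and $E(\gamma_T)=\kappa z$, give $\pi_1=0$ and $E(\pi_r)=G_j(\pi_r)=0$ for all $r$ and $j$. For each quadric $\Phi$ vanishing on $M_n$,
$$0=\Phi(\gamma_T)=\Phi(\gamma^+)+z\,d\Phi_{\tau(0)}(\pi).$$
Taking polar parts shows that $\pi_r$ is tangent to $M_n$ at $\tau(0)$ for $r\ge2$. By (5), the functions $E-1,G_1,\dots,G_n$ are local coordinates on $M_n$ at that point. Hence $\pi=0$, and $T$ is regular. ∎

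## 6. A normal form at a vertex of valency 6

For Theorem 2(a) we need a local model whose obstruction equations hold exactly for the constant terms of its edge functions.

**Lemma 9.** *Let $A'\to A$ be a small extension and $\mathcal Z'$ a deformation of $Z_n$ over $A'$. Every framing of $\mathcal Z'\otimes_{A'}A$ lifts to $\mathcal Z'$. If all the data are homogeneous for the $\mathbb Z^n$-grading, the lift can be chosen homogeneous.*

*Proof.* The Poincaré residues given by the framing agree on the $\mathbb T_j$. Since $Z_n$ is Gorenstein of dimension 2, they extend over the origin to a section of the relative dualizing sheaf. Lift this section to $\Omega'$ on $\mathcal Z'$. Rescale $\Omega'$ by an element of $1+I$ so that its residue on $\mathbb T_1$ is 1.

Lift each triple of the framing to a triple $(y,w,x)$. By absorbing multiples of $x$ into $y$ and multiples of $y$ into $x$, we can arrange that $xy$ is a Laurent polynomial in $w$. Then $\Omega'$ is $1+h_j$ times the Poincaré residue of this triple, with $h_j\in I\otimes\mathcal O(V_j)$.

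The residues of $\Omega'$ on $\mathbb T_{j-1}$ and $\mathbb T_j$ both equal $1+\mathrm{CT}\,h_j$. Going round the cycle, we find $\mathrm{CT}\,h_j=0$ for all $j$.

Every nonconstant monomial on $V_j$ is the divergence of a derivation: use $w^px^{r+1}\partial_x/r$, $w^py^{r+1}\partial_y/r$ or $w^{p+1}\partial_w/p$. So we can change the triples to make all $h_j=0$. Finally, multiply $y_j^+$ and $y_{j+1}^-$ by constants in $1+I$ to satisfy the two residue conditions on $\mathbb T_j$.

In the graded case, start from homogeneous lifts of the triples and edge functions. The conditions on their $I$-valued corrections are affine-linear and respect the grading. So the homogeneous component of a solution is again a solution. ∎

Consider the ring
$$k[\,t_j,\sigma_{j,r}:j\in\mathbb Z/6,\ r\ge1\,]/(t_jt_{j+1}-t_{j+3}t_{j+4}).$$
Give $t_j$ *height* 1 and $\sigma_{j,r}$ height $r$. Let $\mathcal R$ be the completion with respect to height, and let $\mathfrak b_N\subset\mathcal R$ be the ideal of series whose terms have height greater than $N$. The rings $\mathcal R/\mathfrak b_N$ are Artin. *Degree* will mean ordinary degree in the variables $t$ and $\sigma$.

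**Proposition 10.** *There is a framed deformation of $Z_6$ over $\mathcal R$ such that*
$$T_j=t_j+\sum_r\sigma_{j,r}w^r+(\text{terms of degree}\ge2)\qquad\text{and}\qquad\mathrm{CT}\,T_j=t_j.$$

*Proof.* **Step 1: a homogeneous framing.** We use the flat family over $\mathcal R$ given in [AC, Proposition 6.6], with $t_j^{(1)}=-t_j$ and $t_j^{(r+1)}=-\sigma_{j,r}$ in the notation there. Its equations are homogeneous for the multidegrees
$$y_j:\ e_j,\qquad t_j:\ d_j=e_{j-1}+e_{j+1}-e_j,\qquad\sigma_{j,r}:\ d_j-re_j.$$

Let $J$ be the closed ideal generated by the products $\sigma_{j,r}\sigma_{l,r'}$ with $j\not\equiv l\pmod3$. Put $s_j=s_j(y_j)=\sum_r\sigma_{j,r}y_j^{r-1}$. Modulo $J$, the equations of the family give

$$y_{j-1}y_{j+1}=t_jy_j+s_jy_j^2+t_{j-2}t_{j+2}s_{j+3},\qquad y_jy_{j+3}\equiv t_{j+1}t_{j+2}\ \bmod(s_{j\pm1},s_{j\pm2}).\tag{8}$$

So on $V_j$ we have $s_{j+3}\equiv s_{j+3}(t_{j+1}t_{j+2}/y_j)$ modulo $J$. Hence the triples $(y_{j-1},y_j,y_{j+1})$ themselves form a framing modulo $J$, with
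$$T_j=t_j+ws_j(w)+t_{j-2}t_{j+2}\,w^{-1}s_{j+3}(t_{j+1}t_{j+2}/w).$$
Its constant term is $t_j$.

We extend this framing to $\mathcal R$ inductively. Suppose a homogeneous framing modulo $\mathfrak b_N$ agrees with it modulo $J+\mathfrak b_N$. The two combine to a framing modulo $\mathfrak b_N\cap(J+\mathfrak b_{N+1})$, and Lemma 9 lifts this to $\mathcal R/\mathfrak b_{N+1}$. We obtain a homogeneous framing over $\mathcal R$ with $\mathrm{CT}\,T_j\equiv t_j\pmod J$.

**Step 2: the possible error terms.** Let $\mu\in J$ be a monomial of multidegree $d_j$. Let $\Sigma$ be the set of $l$ such that some $\sigma_{l,r}$ occurs in $\mu$. We claim:

1. If $\sigma_{j,r}$ occurs in $\mu$, then $\mu/\sigma_{j,r}\in J$.
2. If $j\notin\Sigma$, then $j-1,j+1\in\Sigma$, and $t_j$ occurs in $\mu$.

Map $e_l$ to the sixth root of unity $\varepsilon_l=\exp(\pi\sqrt{-1}\,l/3)$. This kills every $d_l$. So there is a relation $\sum_{l\in\Sigma}b_l\varepsilon_l=0$ with all $b_l>0$.

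Since $\mu\in J$, the vectors $\varepsilon_l$ with $l\in\Sigma$ span the plane. By the relation, they still span after any one of them is removed. This proves (1).

The relation also shows that these vectors lie in no closed half-plane. So $\Sigma$ cannot omit two consecutive indices, and $j\notin\Sigma$ forces $j\pm1\in\Sigma$. Moreover $d_j$ has negative $e_j$-coordinate, and the only variables with this property are $t_j$ and the $\sigma_{j,r}$. This proves (2).

There are only finitely many monomials of multidegree $d_j$ and given degree $N$. Indeed, summing the coordinates of the multidegree shows that the indices $r$ of their $\sigma$-factors add up to $N-1$.

**Step 3: removing the errors.** We modify the framing together with auxiliary series $g_j$, starting from $g_j=t_j$. We maintain these conditions:

* $g_j\in t_j(1+J)$ has multidegree $d_j$;
* $g_jg_{j+1}=g_{j+3}g_{j+4}$;
* the error $\mathrm{CT}\,T_j-g_j$ lies in $J$ and has multidegree $d_j$.

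Suppose the errors have no terms of degree less than $N$. Let $c\mu$, with $c\in k$, be a term of degree $N$ in the $j$-th error.

If $j\notin\Sigma$, put $\eta=c\mu/t_j\in J$, which has multidegree 0. Replace
$$(g_{j-1},g_j,g_{j+1})\quad\text{by}\quad(g_{j-1}e^{-\eta},\ g_je^{\eta},\ g_{j+1}e^{-\eta}).$$
This preserves the three binomial relations. In degree $N$ it removes $c\mu$ from the $j$-th error and adds $\eta t_{j\pm1}$ to the errors with index $j\pm1$. By (2), these new terms contain a variable $\sigma_{j\pm1,r}$.

We may thus assume that each term $c\mu$ of degree $N$ in the $j$-th error contains some $\sigma_{j,r}$. Multiply $y_j^+$, and hence $T_j$, by
$$\exp\big(-c\,(\mu/\sigma_{j,r})\,w^{-r}\big).$$
This factor has multidegree 0, depends only on $w$, and its logarithm has no constant term. So the result is again a homogeneous framing. By (1), $T_j$ is unchanged modulo $J$. Its constant term changes by $-c\mu$ plus terms of higher degree.

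Finitely many such steps remove all errors of degree $N$. They change only terms of degree at least $N-1$, so the process converges. In the limit $\mathrm{CT}\,T_j=g_j$.

The substitution $t_j\mapsto g_j$, $\sigma_{j,r}\mapsto\sigma_{j,r}$ respects the relations. It is the identity on the associated graded ring for height, so it is an automorphism of $\mathcal R$. Applying its inverse to the framed family proves the proposition. ∎

## 7. Proof of Theorem 2

Write $R_K=P/\mathfrak a$ as in Theorem 1(b).

**Every generator of $\mathfrak q$ is the quadratic part of an element of $\mathfrak a$.** At a vertex of valency $n\ge6$, the $T_j$ contain no negative powers of $w$ modulo $\mathfrak m^2$. So if $G\in L_n^0$ has quadratic part $G^{(2)}(q)$, then $\mathrm{CT}(z^2G/E^2)$ has quadratic part $G^{(2)}(t)$. Now use the cyclic shifts of
$$\zeta_{025}-\zeta_{035}=q_1q_2-q_4q_5+O(q^3)\qquad(n=6),$$
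$$\zeta_{026}-\zeta_{036}=q_1q_2+O(q^3)\qquad(n\ge7).$$

**It suffices to extend the universal first-order deformation to $P/\mathfrak q$.** Given such an extension, versality provides an automorphism $\theta$ of $P$ that is the identity modulo $\mathfrak m^2$ and satisfies $\theta(\mathfrak a)\subset\mathfrak q$. Since $\theta$ preserves quadratic parts,
$$\mathfrak q=\theta(\mathfrak a)+(\mathfrak q\cap\mathfrak m^3)=\theta(\mathfrak a)+\mathfrak m\mathfrak q.$$
Nakayama's lemma gives $\theta(\mathfrak a)=\mathfrak q$.

By Proposition 5, we therefore only need framed deformations of the $U_i$ over $P/\mathfrak q$ that satisfy (3) and have the universal edge functions modulo $\mathfrak m^2$.

**Case (a).** At vertices of valency at most 5 we use regular tuples. At vertices of valency 6 we use the family of Proposition 10, always sending its parameters $t_j$ to the corresponding edge variables. This is possible by the definition of $\mathfrak q$. Modulo $\mathfrak m^2$, these models realise the universal edge functions.

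Suppose (3) holds modulo $\mathfrak m^N$. Lift the data at each vertex modulo $\mathfrak m^{N+1}$. At valency at most 5 use Proposition 7(b). At valency 6 lift the finitely many nonzero $\sigma_{j,r}$ arbitrarily.

Consider the difference $T_{ij}(w)-T_{ji}(1/w)$ on an edge. Remove its positive powers at $i$ and its negative powers at $j$, either by Proposition 7(a) or by changing the parameters $\sigma$. If both ends have valency 6, its constant term is $t_e-t_e=0$ by Proposition 10. Otherwise remove the constant term at an end of valency at most 5. This completes the induction, and Proposition 8 supplies framings for the regular tuples.

**Case (b).** At a vertex of valency 6, use (8) with all $\sigma_{j,r}=0$. At a vertex of valency $n\ge7$, use
$$y_{j-1}y_{j+1}=t_jy_j,\qquad y_ay_b=0\ \text{ if $a$ and $b$ have cyclic distance at least 3}.$$

To see that this is flat modulo the products $t_jt_{j+1}$, apply Buchberger's criterion. An overlap is a monomial $y_ay_by_c$ where $a\ne c$ are both distinct from and nonadjacent to $b$. Reducing $y_ay_b$ first gives either 0 or $t_ly_ly_c$, where $l$ is the common neighbour of $a$ and $b$. Since $c\notin\{a,l,b\}$, the product $y_ly_c$ reduces to 0 or to a multiple of $t_{l\pm1}$. So both reductions of each overlap give 0, and the family is flat.

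In both cases the triples $(y_{j-1},y_j,y_{j+1})$ form a framing with constant edge functions $T_j=t_j$. These satisfy (3). ∎

## 8. Proof of Corollary 3

If all valencies are at least 7, then $\mathfrak q$ is generated by the products $t_et_{e'}$ of two edges of a common triangle. This squarefree monomial ideal has the stated components.

Now let all valencies be at most 6. Map $P/\mathfrak q\to k[[t]]$ by sending every $t_e$ to $t$ and the other variables to general scalar multiples of $t$. By Grothendieck's existence theorem we get a projective family $\mathcal X$ over $k[[t]]$. Its first-order class $(\bar T_{ij})$ has constant terms 1 and is otherwise general.

It suffices to show that $\mathcal X$ has at most isolated singularities along $S$. By properness the generic fibre is then regular, hence smooth.

*Along an open edge*, $\mathcal X$ has equation $xy=t(w\bar T(w)+O(t))$, and $\bar T$ has simple roots. This has at most ordinary double points.

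*At a vertex of valency 3*, the equation is $y_1y_2y_3=t\cdot\text{unit}$, so $\mathcal X$ is regular.

*At a vertex of valency 4*, both $y_1y_3$ and $y_2y_4$ equal $t$ times a unit. This is an ordinary double point.

*At a vertex of valency 5 or 6*, the equations have quadratic initial forms $y_{j-1}y_{j+1}-ty_j-c_jt^2$, together with $y_jy_{j+3}-c_j't^2$ when $n=6$. Lifting the linear relations between the monomials $y_ay_b$ forces $c_j=1$ for $n=5$, and $c_j=0$, $c_j'=1$ for $n=6$. These quadrics define the smooth del Pezzo surface of degree $n$. The projectivised tangent cone is a two-dimensional subscheme of this surface, so it equals it. Hence the singularity is isolated. ∎
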